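\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BOk}{BO\langle k+1\rangle}
\newcommand{\MOk}{MO\langle k+1\rangle}
\newcommand{\cotensor}{\mathbin{\square}_{\B_*}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
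\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On highly connected manifolds that do not bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stong proved in 1963 that a $k$--connected closed smooth manifold of positive dimension is a boundary unless its dimension is at least $2^{\varphi(k)+1}$, where $\varphi(k)=k/2+O(1)$. Projective planes attain this bound for $k\leq 7$. We prove that, for every $k$, the bound is sharp up to a factor of order $k^2$, and that non-bounding examples exist in all dimensions from that point on. We also determine the number of independent Stiefel--Whitney numbers of $k$--connected $n$--manifolds asymptotically in $n$. Finally, we show that the description by Wall and Anderson--Brown--Peterson of the cobordism classes of oriented and spin manifolds fails for every higher connectivity, but becomes true after multiplication by one fixed manifold.
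\end{abstract}

\maketitle

The projective planes $\CP^2$, $\HP^2$, and $\OP^2$ are $1$--, $3$--, and $7$--connected, and none of them is the boundary of a compact manifold. Let $d(k)$ denote the least positive dimension of a $k$--connected, closed, smooth manifold that does not bound, or equivalently, that has a nonzero Stiefel--Whitney number. Let $\varphi(k)$ be the number of integers $1\leq s\leq k$ with $s\equiv 0,1,2,4\pmod 8$. Stong \cite{Stong63} showed that the classes $w_i$ of a $k$--connected manifold vanish for $0<i<2^{\varphi(k)}$, and that
\[d(k)\geq 2^{\varphi(k)+1}.\]
The projective planes give equality for $k\leq 7$. There are no further projective planes, and for $k\geq 8$ we know of no upper bound on $d(k)$ in the literature. For instance, Hoekzema \cite{Hoekzema} asks whether the top Stiefel--Whitney number of an $8$--connected manifold can be nonzero. Our first result determines the growth rate of $d(k)$.

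\begin{maintheorem}\label{thm:dimension}
Let $k\geq 1$ and $q=\varphi(k)$. In every dimension $n\geq 6(q+2)^2\,2^q$, there is a $k$--connected, closed, smooth manifold that does not bound. In particular,
\[2^{q+1}\leq d(k)\leq 6(q+2)^2\,2^q \qquad\text{and}\qquad \log_2 d(k)=\frac{k}{2}+O(\log k).\]
\end{maintheorem}

A finer problem is to decide which elements of the unoriented cobordism ring $\N_*$ contain a $k$--connected manifold. In positive degrees these form the image $I_*=I_*(k)$ of $\pi_*\MOk\to\N_*$. By Stong's theorem, $I_*$ lies in the set $P_*=P_*(k)$ of classes for which every Stiefel--Whitney number with a factor $w_i$, $0<i<2^{\varphi(k)}$, is zero. Wall \cite{Wall60} proved that $I_*=P_*$ for $k=1$, and Anderson, Brown, and Peterson \cite{ABP67} proved it for $k=2,3$. In the string case $4\leq k\leq 7$, the cobordism groups have been computed in low dimensions (see \cite{Giambalvo71,GM95}). We solve the problem asymptotically for all $k$.

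Write $\wt(j)$ for the sum of the binary digits of $j$. Let $p_q(n)$ be the number of partitions of $n$ into parts $j$ such that
\begin{equation}\label{eq:parts}
j\geq 2^{q+1},\qquad \wt(j-1)\geq q,\qquad\text{and}\qquad j+1\text{ is not a power of two}.
\end{equation}

\begin{maintheorem}\label{thm:image}
Let $k\geq 1$ and $q=\varphi(k)$.
\begin{enumerate}
\item There is a non-bounding manifold $Z$ of dimension at most $6q(q+1)2^q$ such that $Z\times M$ is cobordant to a $k$--connected manifold for every $[M]\in P_*$.
\item As $n\to\infty$,
\[\dim I_n\sim\dim P_n\sim 2^{-q(q+1)/2}\,p_q(n).\]
\end{enumerate}
\end{maintheorem}

The second statement extends Thom's formula $\dim \N_n=p_0(n)$. The factor $Z$ in the first statement cannot be omitted outside the classical cases.

\begin{maintheorem}\label{thm:failure}
The equality $I_*(k)=P_*(k)$ holds if and only if $k\leq 3$.
\end{maintheorem}

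The manifolds in Theorems \ref{thm:dimension} and \ref{thm:image} come from Eilenberg--Mac\,Lane summands of $\MOk$. In Section \ref{sec:relations} we describe the image of $H_*(\MOk)$ in $H_*(MO)$, and in Section \ref{sec:trace} we reduce the existence of a manifold to the non-vanishing of one coefficient of the Steenrod coaction. The structural facts in these two sections are close to results of Stong \cite{Stong63}, Bahri--Mahowald \cite{BM81}, Brown--Davis--Peterson \cite{BDP77}, and Pengelley \cite{Pengelley83}, and we prove them in the form we need. The main new step is in Section \ref{sec:existence}. There we exhibit a product of $q(q+1)/2$ Newton polynomials, each of degree less than $12\cdot 2^q$, for which this coefficient is nonzero. Sections \ref{sec:counting} and \ref{sec:nonexistence} contain the proofs of Theorems \ref{thm:image} and \ref{thm:failure}.

We do not determine the exact value of $d(k)$ for any $k\geq 8$. Also, the manifolds we construct have finite order in oriented cobordism. Hence they have even Euler characteristic and do not decide Hoekzema's question.

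\section{Preliminaries}\label{sec:prelim}

Throughout, $k\geq1$ is fixed, $q=\varphi(k)$, and $m=2^q$. Homology and cohomology have coefficients in $\F$ unless stated otherwise. We write $\BOk$ for the $k$--connected cover of $BO$ and $\MOk$ for its Thom spectrum. Every $k$--connected closed $n$--manifold defines an element of $\pi_n\MOk$. Conversely, if $n\geq 2k+2$, surgery below the middle dimension shows that every element has a $k$--connected representative (see \cite{Kreck99}). Since $m\geq k+1$, this applies to all $n\geq 2m$.

We use normal Stiefel--Whitney classes. This does not change $P_*$, since the normal and tangential classes of degree less than $m$ generate the same ideal.

Let $\A$ be the Steenrod algebra and $\A_*=\F[\xi_1,\xi_2,\ldots]$ its dual. Let $\zeta_i$ be the conjugate of $\xi_i$, so that
\[g(x)=\sum_{i\geq0}\xi_ix^{2^i}\qquad\text{and}\qquad h(x)=\sum_{i\geq 0}\zeta_ix^{2^i}\qquad(\xi_0=\zeta_0=1)\]
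are inverse under composition. Let $\B\subset \A$ be the finite Hopf subalgebra generated by the $\Sq^i$ with $i<m$. Put $e_i=2^{\max(0,\,q+1-i)}$. Then
\[\B_*=\F[\xi_1,\ldots,\xi_q]/(\xi_1^{e_1},\ldots,\xi_q^{e_q}),\qquad \dim\B=2^{q(q+1)/2},\]
and the dual of $\A\otimes_\B\F$ is the subalgebra
\[C=\A_*\cotensor\F=\F[\zeta_1^{e_1},\zeta_2^{e_2},\ldots]\subset \A_*.\]
The generators of $C$ have degrees
\begin{equation}\label{eq:Cdegrees}
2m-2^t\quad(0\leq t\leq q)\qquad\text{and}\qquad 2^i-1\quad(i\geq q+2).
\end{equation}

All comodules are graded left comodules that are bounded below, and coactions are denoted by $\psi$. We call $z$ \emph{invariant} if $\psi(z)=1\otimes z$. A nonzero comodule has nonzero invariants in its lowest degree. Hence a comodule map that is injective on invariants is injective.

The Thom isomorphism identifies $R=H_*(MO)$ with the Pontryagin ring $H_*(BO)=\F[b_1,b_2,\ldots]$, where $b_i$ comes from the generator of $H_i(\RP^\infty)$. Put $b(x)=1+\sum b_ix^i$ and $f(x)=xb(x)$. The $\A_*$--coaction on $R$ is given coefficientwise by $\psi(f(x))=f(g(x))$. By Thom's theorem \cite{Thom54}, the Hurewicz map identifies $\N_*$ with the ring of invariants of $R$, and pairing with $H^*(BO)$ gives the Stiefel--Whitney numbers. We denote by
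\[H=\operatorname{image}\big(H_*(\MOk)\to R\big)\]
the subcomodule algebra that corresponds to the image of $H_*(\BOk)$ in $H_*(BO)$.

We rely on the following two results.

\begin{theorem}[Stong \cite{Stong63}]\label{thm:Stong}
The classes $w_i$ with $0<i<m$ vanish in $H^*(\BOk)$. In degrees less than $2m$, this algebra is generated by $\A\iota$, where $\iota$ is its nonzero class of least positive degree.
\end{theorem}

\begin{theorem}[Adams--Margolis \cite{AM71}, Margolis \cite{Margolis74}]\label{thm:Margolis}
The module $\A$ is injective among graded $\A$--modules that are bounded below. If $X$ is a bounded below spectrum of finite type, then every $\A$--linear map $H^*(X)\to\Sigma^n\A$ is induced by a map $\Sigma^nH\F\to X$.
\end{theorem}

\begin{corollary}\label{cor:realize}
If $j\colon\Sigma^n\A_*\to H$ is a map of $\A_*$--comodules, then $j(1)\in I_n$.
\end{corollary}

\begin{proof}
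The dual of $H$ is a submodule of $H^*(\MOk)$. By Theorem \ref{thm:Margolis}, the dual of $j$ extends to $H^*(\MOk)$, and the extension is induced by a map $\Sigma^nH\F\to\MOk$. The restriction of this map to the bottom cell $S^n$ has Hurewicz image $j(1)$ in $R$.
\end{proof}

\section{The relations among Stiefel--Whitney classes}\label{sec:relations}

Define $s_n\in R_n$ by
\[u(x)=\frac{f'(x)}{f(x)}=\frac1x+\frac{b'(x)}{b(x)}=\sum_{n\geq0}s_nx^{n-1},\]
and put $s_n=0$ for $n<0$. For $n\geq1$, these are the Newton polynomials in the $b_i$. They are primitive in the Hopf algebra $H_*(BO)$ and satisfy $s_{2n}=s_n^2$. For odd $n$, we have $s_n\equiv b_n$ modulo decomposables. In particular, $R$ is the polynomial ring on the $s_n$ with $n$ odd and the $b_n$ with $n$ even. Since $g'(x)=1$, the coaction is
\begin{equation}\label{eq:coaction}
\psi(u(x))=u(g(x)).
\end{equation}

Let $J\subset H^*(BO)$ be the ideal generated by the classes $\theta w_i$ with $\theta\in\A$ and $0<i<m$, and let $J^\perp\subset R$ be its annihilator.

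\begin{proposition}\label{prop:H}
The ring $H$ contains $s_n$ whenever $\wt(n-1)\geq q$. Moreover $H=J^\perp$, and its Poincar\'e series is
\begin{equation}\label{eq:series}
\prod_{\wt(n-1)\geq q}(1-t^n)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L_0,\ldots,L_q$ be the tautological line bundles over $X=(\RP^\infty)^{q+1}$, let $x_i=w_1(L_i)$, and let $\gamma\colon X\to BO$ classify $\prod_{i=0}^q(L_i-1)$. Let $H'\subset H_*(BO)$ be the subalgebra generated by the image of $\gamma_*$. It is a Hopf subalgebra.

We first check that $H'\subset H$. For a finite connected complex, let $F^a$ be the group of $KO$--classes that vanish on the $(a-1)$--skeleton. We have $F^aF^{1}\subset F^{a+1}$, and $F^a=F^{a+1}$ unless $a\equiv0,1,2,4\pmod 8$. By induction, a product of $q+1$ classes of rank zero lies in $F^l$, where $l$ is the $(q+1)$st positive integer in these residue classes. Since $l>k$, the restriction of $\gamma$ to any finite connected subcomplex lifts to $\BOk$. Together with Theorem \ref{thm:Stong}, this gives
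\begin{equation}\label{eq:chain}
H'\subset H\subset J^\perp.
\end{equation}

Next, regard $\gamma_*$ as a power series in $x_0,\ldots,x_q$ with coefficients in $H'$. In this notation, a line bundle with first Stiefel--Whitney class $y$ gives $b(y)$, and a Whitney sum gives a product. Hence
\[\gamma_*=\prod_{T\subset\{0,\ldots,q\}}b(x_T)^{\pm1},\qquad x_T=\sum_{i\in T}x_i.\]
Take the logarithmic derivative in $x_0$ and set $x_0=0$. We find that
\[\sum_{n\geq1}s_n\sum_{T\subset\{1,\ldots,q\}}x_T^{\,n-1}\]
has coefficients in $H'$. The inner sum consists of those terms of $(x_1+\cdots+x_q)^{n-1}$ that involve all $q$ variables. By Lucas's theorem, it is nonzero if $\wt(n-1)\geq q$. So $s_n\in H'$ for these $n$.

The dual Hopf algebra of $H'$ embeds as an algebra in $\prod_jH^*(X^j)$, so it has no nonzero nilpotents. By Borel's structure theorem (see \cite{MM65}), it is a polynomial algebra. It has a generator in each degree in which $H'$ has a nonzero primitive. Hence the Poincar\'e series of $H'$ is coefficientwise at least \eqref{eq:series}.

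By \eqref{eq:chain}, it remains to show that $H^*(BO)/J$ is generated by the $w_n$ with $\wt(n-1)\geq q$. The Wu formula gives $\Sq^aw_n\equiv\binom{n-1}{a}w_{n+a}$ modulo decomposables. So $w_n\mapsto x^{n-1}$ identifies the indecomposables of $H^*(BO)$ with the $\A$--module $H^*(\RP^\infty)=\F[x]$, up to a shift. Suppose that $n-1=2^{d_0}+\cdots+2^{d_{c-1}}$ with $d_0<\cdots<d_{c-1}$ and $c<q$. The coefficient of $x^{n-1}$ in
\[g(x)^{2^c-1}=\prod_{t=0}^{c-1}g(x)^{2^t}\]
contains the monomial $\prod_t\xi_{d_t-t}^{2^t}$ exactly once, so it is nonzero. This means that $x^{n-1}\in\A x^{2^c-1}$. Therefore $w_n$ is congruent modulo decomposables to an element of $\A w_{2^c}\subset J$, as required.
\end{proof}

\begin{corollary}\label{cor:P}
The ring of invariants of $H$ is $P_*$. In particular, $P_*$ is an integral domain.
\end{corollary}

\begin{proof}
Clearly $\N_*\cap J^\perp\subset P_*$. Conversely, let $[M]\in P_n$, and consider the ideal of all $a\in H^*(BO)$ such that $\langle ac,[M]\rangle=0$ for every $c$. It contains $w_i$ for $0<i<m$. Write $\Sq$ and $w$ for the total square and the total Stiefel--Whitney class. The invariance of $[M]$ says that $\langle \Sq(y)w,[M]\rangle=\langle y,[M]\rangle$ for all $y$, so
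\[\langle \Sq(a)\,c,[M]\rangle=\langle a\Sq^{-1}(cw^{-1}),[M]\rangle.\]
Thus the ideal is closed under Steenrod squares, and it contains $J$.
\end{proof}

\section{Reducing to a single coefficient}\label{sec:trace}

We now replace the Steenrod algebra by its finite subalgebra $\B$. The first lemma is essentially in \cite{BDP77}.

\begin{lemma}\label{lem:zeta}
The assignment $\zeta_i\mapsto s_{2^i-1}$ defines an embedding $\A_*\to R$ of comodule algebras. It maps $C$ into $H$.
\end{lemma}

\begin{proof}
Note that $s_n=\Res u(x)x^{-n}\,dx$ for every integer $n$. Using \eqref{eq:coaction} and substituting $x=h(z)$, we obtain
\[\psi(s_{2^i-1})=\Res u(z)h(z)^{1-2^i}dz=\sum_{j\geq0}\zeta_j\Res u(z)z^{2^j}h(z)^{-2^i}dz.\]
In characteristic two, $h(z)^{-2^i}$ is the sum of $z^{-2^i}$ and a power series in $z$. Since $u(z)z^{2^j}$ has no pole, only the term $z^{-2^i}$ contributes. Therefore
\[\psi(s_{2^i-1})=\sum_{j=0}^i\zeta_j\otimes s_{2^i-2^j}=\sum_{j=0}^i\zeta_j\otimes (s_{2^{i-j}-1})^{2^j}.\]
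This agrees with the coproduct of $\zeta_i$. The map is injective because the $s_n$ with $n$ odd are algebraically independent. Finally, $\zeta_i^{e_i}$ maps to $s_n$ with $n=e_i(2^i-1)$, and $\wt(n-1)=i-1+\log_2e_i\geq q$. This element lies in $H$ by Proposition \ref{prop:H}.
\end{proof}

We view $C$ as a subalgebra of $H$. Its augmentation ideal $C^+$ maps to zero in $\B_*$, so $C^+$ is a $\B_*$--subcomodule of $C$. Hence
\[S=H/C^+H\]
is a $\B_*$--comodule algebra. The next statement is a Milnor--Moore argument (cf.\ \cite{Pengelley83} for the string case).

\begin{proposition}\label{prop:S}
The map $\Phi\colon H\to \A_*\cotensor S$ induced by $\psi$ is an isomorphism of $\A_*$--comodule algebras. The projection $H\to S$ identifies $P_*$ with the ring of $\B_*$--invariants of $S$, and $\dim S_n=p_q(n)$.
\end{proposition}

\begin{proof}
Put $E=\A_*\cotensor S$. We have $\Phi(c)=c\otimes1$ for $c\in C$, so $\Phi$ is $C$--linear. Since $\A$ is free over $\B$, the functor $\A_*\cotensor(-)$ is exact. The subcomodules $S_{\leq n}$ therefore give a filtration of $E$ by $C$--modules with quotients $C\otimes S_n$. It follows that $E$ is free over $C$ and that the counit of $\A_*$ induces an isomorphism $E/C^+E\to S$. So $\Phi$ is an isomorphism modulo $C^+$. By the graded Nakayama lemma, $\Phi$ is onto. It splits because $E$ is free, and a second application of the lemma shows that its kernel is zero.

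The $\A_*$--invariants of $E$ are the elements $1\otimes z$ with $z\in S$ invariant, so the second claim follows from Corollary \ref{cor:P}. The Poincar\'e series of $S$ is obtained from \eqref{eq:series} by deleting the factors in the degrees \eqref{eq:Cdegrees}. The integers $j<2m$ with $\wt(j-1)\geq q$ are exactly the numbers $2m-2^t$ with $0\leq t\leq q$. Hence the remaining degrees are those in \eqref{eq:parts}.
\end{proof}

In particular $P_n=0$ for $0<n<2m$, which is Stong's lower bound. From now on we regard $I_*\subset P_*$ as subrings of $S$.

The top degree $D$ of $\B_*$ is spanned by
\[\omega=\xi_1^{e_1-1}\xi_2^{e_2-1}\cdots\xi_q^{e_q-1}.\]
For $\sigma\in S$, let $\Tr(\sigma)\in S$ be the coefficient of $\omega$ in $\psi(\sigma)\in\B_*\otimes S$. The map $\Tr$ lowers degrees by $D$ and is $P_*$--linear. We denote its image by $T_*$.

\begin{proposition}\label{prop:trace}
For each $z\in T_n$, there is a $\B_*$--comodule map $\Sigma^n\B_*\to S$ with $1\mapsto z$. The image $T_*$ is an ideal of $P_*$, and $T_*\subset I_*$.
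\end{proposition}

\begin{proof}
A $\B_*$--comodule is the same as a right $\B$--module, with $\sigma\theta=(\theta\otimes1)\psi(\sigma)$. In these terms $\Tr(\sigma)=\sigma\tau$, where $\tau\in\B$ is dual to $\omega$. A finite connected Hopf algebra satisfies Poincar\'e duality, so $\B_*$ is the free $\B$--module on $\omega$. If $z=\Tr(\sigma)$, the module map with $\omega\mapsto\sigma$ sends $1=\omega\tau$ to $z$. This proves the first claim. It also shows that $z$ is invariant, so $T_*$ is an ideal of $P_*$.

Applying $\A_*\cotensor(-)$ and Proposition \ref{prop:S}, we obtain an $\A_*$--comodule map $\Sigma^n\A_*\to H$ with $1\mapsto z$. By Corollary \ref{cor:realize}, $z\in I_n$.
\end{proof}

\section{Existence in all large dimensions}\label{sec:existence}

By Proposition \ref{prop:trace} and surgery, Theorem \ref{thm:dimension} is a consequence of the following result.

\begin{theorem}\label{thm:nonzero}
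We have $T_n\neq0$ for some $0<n\leq 6q(q+1)m$, and for all $n\geq 6(q+2)^2m$.
\end{theorem}

To show that an element of $S$ is nonzero, we evaluate it at a suitable point. Let
\[\Lambda=\{3\cdot2^c-1 : c\geq1\}=\{5,11,23,47,\ldots\}.\]
Define an ungraded ring homomorphism $\ev\colon R\to\F$ by sending $s_n$ to $1$ for $n\in\Lambda$, and by sending to $0$ the other $s_n$ with $n$ odd and the $b_n$ with $n$ even. For every $n\geq1$, we then have
\begin{equation}\label{eq:ev}
\ev(s_n)=1\quad\Longleftrightarrow\quad\text{the odd part of $n$ lies in $\Lambda$}.
\end{equation}
Let $\rho\colon R\to\B_*$ be the ring homomorphism obtained by following the $\B_*$--coaction with $1\otimes\ev$. No element of $\Lambda$ has the form $2^i-1$, so $\ev(C^+)=0$. Thus $\ev$ and $\rho$ induce maps on $S$, and
\begin{equation}\label{eq:criterion}
\ev(\Tr\sigma)=\text{the coefficient of $\omega$ in $\rho(\sigma)$}.
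\end{equation}

Let $\mm=(\xi_1,\ldots,\xi_q)$ be the maximal ideal of $\B_*$. For $1\leq a\leq r\leq q$, put
\[N(r,a)=3\cdot2^{r+2}-2^a-1\qquad\text{and}\qquad\sigma_{r,a}=\big(s_{N(r,a)}\big)^{2^{q-r}}.\]

\begin{lemma}\label{lem:factor}
The element $\sigma_{r,a}$ lies in $H$, has degree less than $12m$, and satisfies
\[\rho(\sigma_{r,a})\equiv\xi_a^{2^{q-r}}\pmod{\mm^{2^{q-r}+1}}.\]
\end{lemma}

\begin{proof}
Write $N=N(r,a)$. We have $\sigma_{r,a}=s_n$ with $n=2^{q-r}N<12m$. Since $\wt(N-1)=r+1$, we get $\wt(n-1)=q+1$. So $\sigma_{r,a}\in H$ by Proposition \ref{prop:H}.

Modulo $\mm^2$, Equation \eqref{eq:coaction} reads
\[\psi(u(x))\equiv u(x)+\sum_{i=1}^q\xi_ix^{2^i}u'(x),\qquad u'(x)=\sum_{j\text{ even}}s_jx^{j-2}.\]
As $N$ is odd, comparing the coefficients of $x^{N-1}$ gives
\[\rho(s_N)\equiv\ev(s_N)+\sum_{i=1}^q\ev(s_{N+1-2^i})\,\xi_i\pmod{\mm^2}.\]
The odd number $N$ lies strictly between the consecutive elements $3\cdot2^{r+1}-1$ and $3\cdot2^{r+2}-1$ of $\Lambda$. So $\ev(s_N)=0$. For $1\leq i\leq r$, we apply \eqref{eq:ev} to the number
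\[N+1-2^i=3\cdot2^{r+2}-2^a-2^i.\]
\begin{itemize}
\item If $i=a$, its odd part is $3\cdot2^{r+1-a}-1$, which lies in $\Lambda$.
\item If $i\neq a$, its odd part is $3\cdot2^c-1-2^{|a-i|}$, where $c=r+2-\min(a,i)$. Since $1\leq|a-i|\leq c-2$, this lies strictly between $3\cdot2^{c-1}-1$ and $3\cdot 2^c-1$. So it is not in $\Lambda$.
\end{itemize}
Hence $\rho(s_N)\in\xi_a+(\xi_{r+1},\ldots,\xi_q)+\mm^2$. Now raise this to the power $2^{q-r}$. The terms with $i>r$ disappear because $e_i\leq2^{q-r}$, and the lemma follows.
\end{proof}

We also need an elementary fact about binary expansions.

\begin{lemma}\label{lem:semigroup}
If $q\geq2$, then every integer $\ell\geq6(q+5)m$ is a sum of numbers of the form $3m-2^t$ with $0\leq t<q$.
\end{lemma}

\begin{proof}
Put $a=\lceil \ell/(3m-1)\rceil$ and $c=3ma-\ell$. Then $a\geq2q+10$ and $a\leq c<a+3m$. Dividing $c$ by $m/2$ and expanding the remainder in base two, we write $c$ as a sum of powers $2^t$ with $0\leq t<q$. Since $m\geq4$, the number of terms is at most
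\[\frac{2c}{m}+q-1\leq\frac a2+q+5\leq a.\]
Splitting a term into two halves raises the number of terms by one, and this can be repeated until there are $c\geq a$ terms. So $c=2^{t_1}+\cdots+2^{t_a}$ with $0\leq t_j<q$, and $\ell=\sum_j(3m-2^{t_j})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
Let
\[\sigma=\prod_{1\leq a\leq r\leq q}\sigma_{r,a}\in H\qquad\text{and}\qquad L=\sum_{a=1}^q(e_a-1).\]
Since $\sum_{r=a}^q2^{q-r}=e_a-1$, Lemma \ref{lem:factor} gives $\rho(\sigma)\equiv\omega\pmod{\mm^{L+1}}$. But $\mm^{L+1}=0$, so
\[\rho(\sigma)=\omega.\]
By \eqref{eq:criterion}, $\Tr\sigma\neq0$. Its degree is
\[n_0=\sum_{1\leq a\leq r\leq q}2^{q-r}\big(N(r,a)-(2^a-1)\big).\]
Each of the $q(q+1)/2$ terms is positive and less than $12m$, so $0<n_0\leq6q(q+1)m$. This proves the first claim.

For $0\leq t<q$, the element $s_{3m-2^t}$ lies in $H$ because $\wt(3m-2^t-1)=q$. It satisfies $\ev(s_{3m-2^t})=1$ by \eqref{eq:ev}. If $z$ is any product of such elements, then $\rho(z)\in1+\mm$. Since $\omega\mm=0$, we get $\rho(\sigma z)=\omega$, and hence $\Tr(\sigma z)\neq0$. For $q\geq2$, Lemma \ref{lem:semigroup} now shows that $T_n\neq0$ for all $n\geq n_0+6(q+5)m$. This suffices, because $q(q+1)+q+5\leq(q+2)^2$.

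For $q=1$ we have $n_0=20$. The domain $P_*$ contains the nonzero classes of $\CP^2$ and $SU(3)/SO(3)$, of degrees $4$ and $5$, so it is nonzero in all degrees $\geq12$. Since $T_*$ is an ideal, $T_n\neq0$ for all $n\geq32$.
\end{proof}

\section{Counting cobordism classes}\label{sec:counting}

We use the following theorem of Bateman and Erd\H{o}s \cite{BE56}. If $p(n)$ counts the partitions of $n$ into parts from a set of positive integers with greatest common divisor one, then $p(n+1)/p(n)\to1$. The coprime numbers $2m$ and $3m-1$ satisfy \eqref{eq:parts}, so this applies to $p_q$.

\begin{proof}[Proof of Theorem \ref{thm:image}]
By Theorem \ref{thm:nonzero}, the ideal $T_*$ contains a nonzero class $[Z]$ of positive degree at most $6q(q+1)m$. Proposition \ref{prop:trace} gives $[Z]P_*\subset T_*\subset I_*$. This proves (1).

For (2), choose a homogeneous basis of $T_*$. The maps of Proposition \ref{prop:trace} combine to give a comodule map $\B_*\otimes T_*\to S$. In the other direction, the coaction followed by a graded linear projection $S\to P_*$ gives a comodule map $S\to\B_*\otimes P_*$. Both maps are injective on invariants, so both are injective. Writing $\beta_j$ for the dimension of $\B$ in degree $j$, we obtain
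\begin{equation}\label{eq:sandwich}
\sum_{j=0}^D\beta_j\dim T_{n-j}\leq p_q(n)\leq\sum_{j=0}^D\beta_j\dim P_{n-j}.
\end{equation}

Let $c=6(q+2)^2m$. For each $\ell\geq c$, Theorem \ref{thm:nonzero} provides a nonzero element of $T_\ell$. Since $P_*$ is a domain, multiplication by this element shows that $\dim P_n\leq\dim T_{n+\ell}$ for all $n$. We insert this in the right side of \eqref{eq:sandwich} in degree $n-c$, and in the left side in degree $n+c+D$. The result is
\[\frac{p_q(n-c)}{\dim\B}\leq\dim T_n\leq\dim I_n\leq\dim P_n\leq\frac{p_q(n+c+D)}{\dim\B}.\]
By the theorem of Bateman and Erd\H{o}s, both ends are asymptotic to $p_q(n)/\dim\B$. Since $\dim\B=2^{q(q+1)/2}$, the proof is complete.
\end{proof}

\section{Non-existence results}\label{sec:nonexistence}

The equality $I_*=P_*$ for $k\leq3$ is proved in \cite{Wall60,ABP67}. To prove Theorem \ref{thm:failure}, we exhibit a class in $P_*\setminus I_*$ for each $k\geq4$.

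Let $W=SU(3)/SO(3)$. It is orientable, and $w_2w_3[W]=1$. Recall from \cite{Milnor65} that the number $w_{i_1}\cdots w_{i_r}[M\times M]$ equals $w_{i_1/2}\cdots w_{i_r/2}[M]$ if all the indices are even, and is zero otherwise. It follows that the Cartesian powers $(\RP^2)^m$ and $W^{m/2}$ represent elements of $P_*$, and that
\[w_m^2\big[(\RP^2)^m\big]=1\qquad\text{and}\qquad w_mw_{3m/2}\big[W^{m/2}\big]=1.\]
So Theorem \ref{thm:failure} follows from the next two propositions.

\begin{proposition}
If $k\geq9$, then $w_mw_{3m/2}$ vanishes on $I_{5m/2}$. If $k=8$, then $w_m^2$ vanishes on $I_{2m}$.
\end{proposition}

\begin{proof}
Let $\iota\in H^l(\BOk)$ be as in Theorem \ref{thm:Stong}. Here $l$ is the $(q+1)$st positive integer congruent to $0$, $1$, $2$, or $4$ modulo $8$, so $l\leq2q+2$. The subspace $\A\iota$ of the Hopf algebra $H^*(\BOk)$ consists of primitives and is closed under squaring. By \cite{MM65}, the subalgebra it generates is its restricted enveloping algebra, whose primitives are exactly $\A\iota$. By Theorem \ref{thm:Stong}, the class $w_m$ is primitive and lies in this subalgebra. Therefore $w_m=\theta\iota$ for some $\theta\in\A$ (cf.\ \cite{BM81}).

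Let $U$ be the Thom class, and let $[M]\in H_{m+j}(\MOk)$ be the Hurewicz image of a cobordism class. It annihilates the images of all Steenrod operations of positive degree. With $\chi$ denoting conjugation in $\A$, the Cartan formula gives
\[w_mw_j[M]=\langle(\theta\iota)\Sq^jU,[M]\rangle=\langle\iota\cdot\chi(\theta)\Sq^jU,[M]\rangle.\]
The module $\A U$ is a quotient of $\A\otimes_\B\F$, whose dual is $C$. So this number is zero if $C$ vanishes in degree $m+j-l$. By \eqref{eq:Cdegrees}, the only positive degrees below $5m/2$ in which $C$ is nonzero are $2m$ and the numbers $2m-2^t$ with $0\leq t\leq q$.

If $k\geq9$, then $q\geq5$ and $l\leq2q+2<m/2$. For $j=3m/2$, the degree $m+j-l$ lies strictly between $2m$ and $5m/2$. If $k=8$, then $m=16$ and $l=9$. For $j=m$, the degree is $23$, which is not of the form $32-2^t$.
\end{proof}

In the string case, the obstruction is an integrality condition. The relation below is implicit in the calculations of Gorbounov and Mahowald \cite{GM95}, in which a $20$--cell is attached to a $16$--cell by $2\nu$ (see \cite{DM10}). We give a direct proof using the $\hat A$--genus twisted by the square of the reduced normal bundle. Kennard and Su \cite{KS} use the same condition to obstruct spin rational projective planes.

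\begin{proposition}
If $4\leq k\leq7$, then $w_8w_{12}$ vanishes on $I_{20}$.
\end{proposition}

\begin{proof}
Here $\BOk=BO\langle8\rangle$, so each class in $I_{20}$ contains a $7$--connected manifold $M$. Let $V\in\widetilde K(M)$ be the complexification of its reduced normal bundle. A theorem of Adams \cite{Adams61} provides integral classes $x\in H^8(M;\Z)$ and $y\in H^{12}(M;\Z)$ with the following properties:
\begin{itemize}
\item $x$ is pulled back from a generator of $H^8(BU\langle8\rangle;\Z)$;
\item the components of $\ch(V)$ in degrees $8$ and $12$ are $x$ and $y/12$;
\item $y\equiv\chi(\Sq^4)x\pmod 2$.
\end{itemize}
Complexification is an isomorphism $\pi_8BO\to\pi_8BU$, and $w_8$ generates $H^8(BO\langle8\rangle)$. So $x$ reduces to $w_8$. Since $\chi(\Sq^4)=\Sq^4+\Sq^3\Sq^1$ and $x$ is integral, the Wu formula shows that $y$ reduces to $\Sq^4w_8=w_{12}$.

As $V$ is a complexification, $\ch(V)$ is concentrated in degrees divisible by four. Also $\hat A(M)$ has no term of degree four. Hence
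\[\langle\hat A(M)\ch(V\otimes V),[M]\rangle=\frac16\langle xy,[M]\rangle.\]
Since $M$ is spin, the left side is an integer by \cite{AH59}. Thus $\langle xy,[M]\rangle$ is even, and $w_8w_{12}[M]=0$.
\end{proof}

\begin{thebibliography}{BDP77}

\bibitem[Ada61]{Adams61} J.~F. Adams, \emph{On Chern characters and the structure of the unitary group}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 189--199.

\bibitem[AM71]{AM71} J.~F. Adams and H.~R. Margolis, \emph{Modules over the Steenrod algebra}, Topology \textbf{10} (1971), 271--282.

\bibitem[ABP67]{ABP67} D.~W. Anderson, E.~H. Brown, Jr., and F.~P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. \textbf{86} (1967), 271--298.

\bibitem[AH59]{AH59} M.~F. Atiyah and F.~Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.

\bibitem[BM81]{BM81} A.~P. Bahri and M.~E. Mahowald, \emph{Stiefel--Whitney classes in $H^*BO\langle\phi(r)\rangle$}, Proc. Amer. Math. Soc. \textbf{83} (1981), 653--655.

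\bibitem[BE56]{BE56} P.~T. Bateman and P.~Erd\H{o}s, \emph{Monotonicity of partition functions}, Mathematika \textbf{3} (1956), 1--14.

\bibitem[BDP77]{BDP77} E.~H. Brown, Jr., D.~M. Davis, and F.~P. Peterson, \emph{The homology of $BO$ and some results about the Steenrod algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{81} (1977), 393--398.

\bibitem[DM10]{DM10} D.~M. Davis and M.~Mahowald, \emph{Connective versions of $TMF(3)$}, arXiv:1005.3752.

\bibitem[Gia71]{Giambalvo71} V.~Giambalvo, \emph{On $\langle8\rangle$-cobordism}, Illinois J. Math. \textbf{15} (1971), 533--541.

\bibitem[GM95]{GM95} V.~Gorbounov and M.~Mahowald, \emph{Some homotopy of the cobordism spectrum $MO\langle8\rangle$}, Contemp. Math. \textbf{188} (1995), 105--119.

\bibitem[Hoe17]{Hoekzema} R.~S. Hoekzema, \emph{Manifolds with odd Euler characteristic and higher orientability}, arXiv:1704.06607.

\bibitem[KS19]{KS} L.~Kennard and Z.~Su, \emph{On dimensions supporting a rational projective plane}, J. Topol. Anal. \textbf{11} (2019).

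\bibitem[Kre99]{Kreck99} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem[Mar74]{Margolis74} H.~R. Margolis, \emph{Eilenberg--Mac\,Lane spectra}, Proc. Amer. Math. Soc. \textbf{43} (1974), 409--415.

\bibitem[Mil65]{Milnor65} J.~Milnor, \emph{On the Stiefel--Whitney numbers of complex manifolds and of spin manifolds}, Topology \textbf{3} (1965), 223--230.

\bibitem[MM65]{MM65} J.~Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Pen83]{Pengelley83} D.~J. Pengelley, \emph{$H^*(MO\langle8\rangle;\Z/2)$ is an extended $A_2^*$-coalgebra}, Proc. Amer. Math. Soc. \textbf{87} (1983), 355--356.

\bibitem[Sto63]{Stong63} R.~E. Stong, \emph{Determination of $H^*(BO(k,\ldots,\infty),Z_2)$ and $H^*(BU(k,\ldots,\infty),Z_2)$}, Trans. Amer. Math. Soc. \textbf{107} (1963), 526--544.

\bibitem[Tho54]{Thom54} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

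\bibitem[Wal60]{Wall60} C.~T.~C. Wall, \emph{Determination of the cobordism ring}, Ann. of Math. \textbf{72} (1960), 292--311.

\end{thebibliography}

\end{document}
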